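\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\title{Persistence and sharp front location in a parabolic-elliptic chemotaxis model with space-time dependent logistic source on $\mathbb R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the system
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-b(x,t)u),& x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,& x\in\R^N,
\end{cases}
$$
where $\chi,\lambda,\mu>0$ and $a,b$ lie between positive constants. The results apply to every bounded solution, however large $\chi$ is, and all solutions are bounded if $\inf b>\frac{(N-2)_+}{N}\chi\mu$. We prove uniform persistence and show that compactly supported and front-like data spread at a speed between $2\sqrt{\inf a}$ and $2\sqrt{\sup a}$. If $a$ is constant, the front issued from compactly supported data lies at
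$$
|x|=2\sqrt a\,t-\frac{N+2}{2\sqrt a}\ln t+O(1),
$$
as it does without chemotaxis. In particular the speed is $2\sqrt a$, as conjectured for this system by Hamel and Henderson and by Salako, Shen and Xue. In heterogeneous environments, chemotaxis never slows down the invasion. In a periodic environment it leaves the speed unchanged if $\chi$ is small, but for every $\chi>0$ there is a space-time periodic environment in which it strictly increases the speed.
\end{abstract}

\medskip
\noindent{\bf Key words.} Keller--Segel system, logistic source, uniform persistence, spreading speed, Bramson correction, periodic media.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 35B40, 35K57, 35Q92, 92C17.

\section{Introduction and Statement of the Main Results}

This paper concerns survival and invasion in the Keller--Segel system
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-b(x,t)u),& x\in\R^N,\\
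0=\Delta v-\lambda v+\mu u,& x\in\R^N.
\end{cases}
\end{equation}
A population of density $u$ grows logistically and secretes, at rate $\mu>0$, a chemical $v$ that decays at rate $\lambda>0$. The population moves up the gradient of $v$ with sensitivity $\chi>0$.

For $\chi=0$ one obtains the Fisher--KPP equation
\begin{equation}\label{KPP}
U_t=\Delta U+U(a(x,t)-b(x,t)U),\quad x\in\R^N.
\end{equation}
With constant coefficients, its compactly supported data spread at speed $2\sqrt a$. More precisely, the front lies at $2\sqrt a\,t-\frac{N+2}{2\sqrt a}\ln t+O(1)$, by Bramson \cite{Br} and G\"artner \cite{Ga}; see also \cite{HNRR,RRR}. For heterogeneous coefficients we refer to \cite{BHN,We}.

Salako and Shen \cite{SaSh} studied \eqref{P} with general $a$ and $b$. Writing $a_{\inf}$, $a_{\sup}$, etc.\ for infima and suprema, they worked under the conditions
\begin{gather*}
{\bf (H1)}\ \ b_{\inf}>\chi\mu,\qquad
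{\bf (H2)}\ \ b_{\inf}>\Big(1+\frac{a_{\sup}}{a_{\inf}}\Big)\chi\mu,\\
{\bf (H3)}\ \ b_{\inf}>\Big(1+\Big(1+\sqrt{1+\tfrac{Na_{\inf}}{4\lambda}}\Big)\frac{a_{\sup}}{2a_{\inf}}\Big)\chi\mu .
\end{gather*}
They proved pointwise persistence under (H1) and uniform persistence under (H2). With $\tilde\mu=\chi\mu a_{\sup}/(b_{\inf}-\chi\mu)$, they bounded the spreading speed from above by $2\sqrt{a_{\sup}}+\frac{\tilde\mu}2\sqrt{N/\lambda}$ under (H1), and from below by $2\sqrt{a_{\inf}-\tilde\mu}-\frac{\tilde\mu}2\sqrt{N/\lambda}$ under (H3). They asked whether (H1) implies uniform persistence, and whether chemotaxis accelerates or delays the spreading.

Most later work on the second question treats constant coefficients. Hamel and Henderson \cite{HH} showed that bounded solutions spread at speed at least $2\sqrt a$. They also obtained a lower bound with logarithmic delay when the interaction kernel has compact support, which is not the case for \eqref{P}. For $N=1$, Salako, Shen and Xue \cite{SSX} proved that the speed equals $2\sqrt a$ provided that
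\begin{equation}\label{SSX}
b>\chi\mu\quad\text{and}\quad b\ge\Big(1+\frac12\,\frac{(\sqrt a-\sqrt\lambda)_+}{\sqrt a+\sqrt\lambda}\Big)\chi\mu .
\end{equation}
Vo \cite{Vo} recently extended this to $\R^N$ and to time-periodic shifting habitats, under an $N$-dimensional version of \eqref{SSX}. Both \cite{HH} and \cite{SSX} conjecture that attraction does not increase the speed for any $\chi>0$. The computations of Henderson and Rezek \cite{HR} support this, and \cite[Section 1.1]{Sh} gives a recent account of the problem. Repulsion, by contrast, can increase the speed \cite{GHT}.

We prove this conjecture for \eqref{P} in every dimension and locate the front up to a bounded error. We then show that its natural extension to heterogeneous environments is false.

\subsection{Notations and standing assumptions}

Throughout, we assume

\medskip
\noindent{\bf (H)} {\it $a$ and $b$ are bounded and uniformly H\"older continuous on $\R^N\times\R$, and $a_{\inf},b_{\inf}>0$.}
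\medskip

\noindent We put $a_{\sup}(t)=\sup_xa(x,t)$. Initial functions $u_0$ are bounded, uniformly continuous, nonnegative and not identically zero. By \cite[Lemma 2.1]{SaSh}, for each $t_0\in\R$ there is a unique maximal classical solution $(u,v)$ with $u(\cdot,t_0)=u_0$, and it is global unless $\|u(\cdot,t)\|_\infty$ blows up in finite time. For $t>t_0$ we have $u>0$, and $u_t,\nabla u,D^2u$ are bounded locally in time. A solution is {\it eventually bounded by $M$} if it is global and $u\le M$ for all large $t$. It is then bounded on $\R^N\times[t_0,\infty)$.

We consider two classes of initial functions, each with a function $r(x)$ and an integer $d$.
\begin{itemize}
\item[(a)] $u_0$ has compact support. We set $r(x)=|x|$ and $d=N$.
\item[(b)] $u_0$ is {\it front-like in the direction} $\xi\in S^{N-1}$, meaning that $\liminf_{x\cdot\xi\to-\infty}u_0(x)>0$ and $u_0(x)=0$ for $x\cdot\xi\gg1$. We set $r(x)=x\cdot\xi$ and $d=1$.
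\end{itemize}
For $\alpha>0$ let
$$
X_\alpha(t)=2\sqrt\alpha\,t-\frac{d+2}{2\sqrt\alpha}\ln t .
$$

We have $v=\mu G*u$, where $G(z)=\int_0^\infty(4\pi s)^{-N/2}e^{-\lambda s-|z|^2/4s}ds$. Put $k=|\nabla G|$ and $\sigma_0=\sqrt\lambda/2$. The function $k$ is radial, and
\begin{equation}\label{G}
\nabla G(z)=-k(z)\frac z{|z|},\qquad k(z)\le C|z|^{1-N}e^{-\sigma_0|z|},\qquad\int_{\R^N}(G+k)e^{\sigma_0|z|}dz<\infty .
\end{equation}
The letter $C$ denotes constants that may change from line to line.

\subsection{Statements of the main results}

The first theorem gives a condition under which the later ones apply to all solutions.

\begin{tm}[Global existence]\label{T1}
Suppose that
$$
{\bf (H0)}\quad b_{\inf}>\frac{(N-2)_+}{N}\chi\mu .
$$
There is $M^*>0$, and for each $A>0$ there are $M_A,T_A>0$, all independent of $t_0$, with the following property. If $\|u_0\|_\infty\le A$, then the solution is global, $u\le M_A$ for $t\ge t_0$, and $u\le M^*$ for $t\ge t_0+T_A$.
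\end{tm}

\begin{rk}\rm
(H0) always holds when $N\le2$, and it follows from (H1). For constant coefficients, boundedness under (H0) is due to Tello and Winkler \cite{TW} on bounded domains and to Hassan, Shen and Zhang \cite{HSZ} on $\R^N$. We follow their method, and include a proof because we need variable coefficients and an absorbing bound.
\end{rk}

In the next three theorems, $m=m(M)$ is a positive constant depending only on $M$, $N$, $\chi$, $\lambda$, $\mu$ and the bounds in (H). Under (H0) we may take $M=M^*$, so that $m$ is the same for all solutions.

\begin{tm}[Uniform persistence]\label{T2}
If $u$ is eventually bounded by $M$ and $\inf u_0>0$, then $\inf_{x,\,t\ge t_0}u>0$, and $u\ge m$ for all large $t$. In particular, under {\rm (H0)}, for each $u_0$ with $\inf u_0>0$ there is $T(u_0)$ such that
$$
m\le u(x,t_0+t)\le M^*\quad\forall\,x\in\R^N,\ t\ge T(u_0),\ t_0\in\R .
$$
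\end{tm}

\begin{rk}\rm
This answers the first question of \cite{SaSh}. The underlying mechanism, a same-time Harnack inequality that makes the drift small wherever $u$ is small, comes from \cite{BHR,HH}.
\end{rk}

Our main result is the following.

\begin{tm}[Front location]\label{T3}
Let $u_0$ be of class {\rm (a)} or {\rm (b)}, and let $u$ be eventually bounded by $M$.
\begin{itemize}
\item[(1)] We have
$$
\lim_{S\to\infty}\ \sup\big\{u(x,t_0+t):\ t\ge1,\ r(x)\ge X_{a_{\sup}}(t)+S\big\}=0 .
$$
\item[(2)] There are $S,T>0$ such that
$$
u(x,t_0+t)\ge m\quad\text{whenever } t\ge T\text{ and } r(x)\le X_{a_{\inf}}(t)-S .
$$
\item[(3)] Let $\bar a=\limsup_{t\to\infty}\frac1t\int_{t_0}^{t_0+t}a_{\sup}(s)ds$. Then
$$
\lim_{t\to\infty}\sup_{r(x)\ge ct}u(x,t_0+t)=0\quad\forall\,c>2\sqrt{\bar a}.
$$
\end{itemize}
\end{tm}

\begin{rk}\rm
\begin{itemize}
\item[(1)] If $a$ is constant, the front lies at $r(x)=X_a(t)+O(1)$, for every $\chi,\lambda,\mu$ and every $b(x,t)$. For $N\le2$ this needs no assumption beyond (H). Constant coefficients also show that (1) and (2) cannot be improved in terms of $a_{\inf}$ and $a_{\sup}$.
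\item[(2)] Earlier proofs of the sharp upper bound control the drift pointwise by the logistic damping, which leads to \eqref{SSX}. We use its sign on average. For a convex function $\phi$, the symmetrization familiar from Keller--Segel blow-up theory \cite{SS} gives
$$
\int u\nabla v\cdot\nabla\phi=-\frac\mu2\iint k(x-y)\,\frac{x-y}{|x-y|}\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)u(x)u(y)\,dxdy\le0 .
$$
In class (a), the choice $\phi=e^{\kappa x\cdot\xi}$ already yields the speed bound $2\sqrt{a_{\sup}}$. Class (b) and the logarithmic term require a local version of this inequality, which is Lemma \ref{key}.
\end{itemize}
\end{rk}

We next compare \eqref{P} with \eqref{KPP} in an arbitrary environment.

\begin{tm}[No slow-down]\label{T4}
Let $u$ be eventually bounded by $M$, and let $U$ solve \eqref{KPP} with $U(\cdot,t_0)=u_0$. For all $\ep,\delta>0$ there is $T>0$ such that, for $x\in\R^N$ and $t\ge T$,
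$$
U(x,t_0+t)\ge\delta\quad\Longrightarrow\quad u(x,t_0+s)\ge m\quad\forall\,s\ge(1+\ep)t .
$$
\end{tm}

It is natural to ask whether \eqref{P} and \eqref{KPP} always spread at the same speed. To answer this, let $a,b$ be periodic in $x$ and $t$, and fix $\xi\in S^{N-1}$. We use the following known facts \cite{BHN,Na,We}. For each $\kappa>0$ there are a unique number $\Lambda(\kappa)$ and a positive periodic function $\psi_\kappa$ such that $e^{\Lambda(\kappa)t-\kappa x\cdot\xi}\psi_\kappa$ solves $\phi_t=\Delta\phi+a\phi$. The function $\Lambda$ is continuous and $\Lambda(\kappa)\ge\kappa^2+a_{\inf}$. Solutions of \eqref{KPP} with data of class (b) {\it spread at speed}
$$
c^*(\xi)=\min_{\kappa>0}\Lambda(\kappa)/\kappa .
$$
This means that $\sup_{x\cdot\xi\ge ct}U\to0$ for $c>c^*(\xi)$, and $\liminf_{t\to\infty}\inf_{x\cdot\xi\le ct}U>0$ for $c<c^*(\xi)$.

\begin{tm}[Periodic environments]\label{T5}
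\begin{itemize}
\item[(1)] Given periodic $a,b$ and $\lambda,\mu,\xi$, there is $\chi_0>0$ such that for $0<\chi\le\chi_0$, every solution of \eqref{P} with data of class {\rm (b)} spreads at speed $c^*(\xi)$.
\item[(2)] Let $N=1$ and let $\chi,\lambda,\mu>0$ be arbitrary. There are smooth periodic $a,b$ satisfying {\rm (H)} and {\rm (H1)--(H3)}, and a number $c_1>c^*(1)$, such that for every $u_0$ and $t_0$,
$$
\liminf_{t\to\infty}\inf_{0\le x\le c_1t}u(x,t_0+t)>0 .
$$
\end{itemize}
\end{tm}

\begin{rk}\rm
\begin{itemize}
\item[(1)] Theorems \ref{T3}--\ref{T5} answer the second question of \cite{SaSh}. Attraction never lowers the speed. It does not change the speed when $a$ is constant, or when $a=a(t)$ is periodic (combine Theorems \ref{T3}(3) and \ref{T4}). It can raise the speed when $a$ depends on $x$ and $t$.
\item[(2)] In the example, the fastest route through the environment occasionally runs backward, along a favorable strip. At those times $b$ is lowered behind the front. The dense population that forms there pulls the leading individuals backward and so helps them to stay in the strip.
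\item[(3)] The example depends on time in an essential way. We do not know whether a speed-up can occur when $a$ and $b$ depend on $x$ only. We also do not decide which solutions are bounded when (H0) fails.
\end{itemize}
\end{rk}

Section 2 contains the proof of Theorem \ref{T1}. In Section 3 we derive a scalar differential inequality from below and prove Theorem \ref{T2}. In Section 4 we derive one from above and prove Theorems \ref{T3} and \ref{T4}. Theorem \ref{T5} is proved in Section 5.

\section{Global Existence}

Assume (H0), and fix $p>\max\{1,N/2\}$ with $(p-1)\chi\mu<pb_{\inf}$. We write $\|f\|_{p,ul}=\sup_{x_0}\|f\|_{L^p(B(x_0,1))}$.

\begin{lem}\label{Lp}
On the interval of existence, $\|u(\cdot,t)\|_{p,ul}\le C(1+\|u_0\|_\infty)$. For $t\ge t_0+1$ we have $\|u(\cdot,t)\|_{p,ul}\le C$. The constant $C$ is independent of $u_0$ and $t_0$.
\end{lem}

\begin{proof}
Let $\psi(x)=\exp(-\ep\sqrt{1+|x-x_0|^2})$ with $0<\ep\le\sigma_0$. Then $|\nabla\psi|\le\ep\psi$ and $\Delta\psi\le\ep^2\psi$. Since $-\Delta v\le\mu u$,
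$$
(u^p)_t\le\Delta u^p-\chi\nabla\cdot(u^p\nabla v)+pa_{\sup}u^p-\big(pb_{\inf}-(p-1)\chi\mu\big)u^{p+1}.
$$
The inequality $u(x)^pu(y)\le u(x)^{p+1}+u(y)^{p+1}$ gives
$$
\int u^p|\nabla v||\nabla\psi|\le2\ep\mu\int ke^{\sigma_0|z|}dz\int u^{p+1}\psi .
$$
Fix $\ep$ small. By H\"older's inequality, $Y=\int u^p\psi$ satisfies $Y'\le CY-C^{-1}Y^{1+1/p}$. Hence $Y(t)\le\max\{Y(t_0),C\}$, and $Y(t)\le C$ for $t\ge t_0+1$, uniformly in $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $q\in(\max\{N,p\},2p)$. Suppose that $u\le H$ and $\|u\|_{p,ul}\le P$ on $[t-\tau,t]$, where $H\ge1$ and $0<\tau\le1/H$. Since $q>N$, \eqref{G} and H\"older's inequality give
$$
\|\nabla v\|_\infty\le C\|u\|_{q,ul}\le C_PH^{1-p/q}.
$$
By the variation of constants formula,
$$
\|u(\cdot,t)\|_\infty\le\|e^{\tau\Delta}u(\cdot,t-\tau)\|_\infty+C_P\tau^{1/2}H^{2-p/q}+a_{\sup}\tau H .
$$
If $\tau=1/H$, the first term on the right is at most $CPH^{N/2p}$. In that case
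\begin{equation}\label{sub}
\|u(\cdot,t)\|_\infty\le C_PH^\vartheta,\qquad\vartheta=\max\Big\{\frac N{2p},\frac32-\frac pq\Big\}<1 .
\end{equation}
If $t-t_0<1/H$, we take $\tau=t-t_0$ and get the same bound with $\|u_0\|_\infty$ added.

Let $H=\max\{1,\sup_{[t_0,t']}\|u\|_\infty\}$, with $t'$ in the interval of existence. Lemma \ref{Lp} gives $H\le1+A+C_AH^\vartheta$. So the solution is global and $u\le M_A$.

Now let $H_j=\max\{1,\sup_{t\ge t_0+j}\|u\|_\infty\}$. For $j\ge1$, Lemma \ref{Lp} and \eqref{sub} give $H_{j+1}\le C_*H_j^\vartheta$, with $C_*\ge1$ independent of $u_0$ and $t_0$. The theorem follows with $M^*=2C_*^{1/(1-\vartheta)}$.
\end{proof}

\section{Uniform persistence}

We write the first equation of \eqref{P} as
\begin{equation}\label{lin}
u_t=\Delta u+B\cdot\nabla u+Vu,\qquad B=-\chi\nabla v,\quad V=a-\chi\lambda v-(b-\chi\mu)u .
\end{equation}
In this section we suppose that $u\le M$ for $t\ge t_1$, where $t_1\ge t_0$. Constants depend only on $M,N,\chi,\lambda,\mu$ and the bounds in (H). In particular $|B|+|V|\le C$ for $t\ge t_1$.

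The first lemma is a variant of the same-time Harnack inequalities of \cite{BHR,HH}.

\begin{lem}\label{Har}
\begin{itemize}
\item[(i)] Let $s\ge t_1$, and let $U$ be a bounded solution of $U_t=\Delta U+\tilde B\cdot\nabla U+\tilde VU$, with bounded coefficients and $U(\cdot,s)=u(\cdot,s)$. For $p>1$ and $t\ge s$,
$$
U^p\le M^{p-1}e^{\Gamma(t-s)}u,\qquad\Gamma=\frac{p\|\tilde B-B\|_\infty^2}{4(p-1)}+\|p\tilde V-V\|_\infty .
$$
\item[(ii)] For $t\ge t_1+1$ and $x,z\in\R^N$, we have $u(x+z,t)^2\le e^{C(1+|z|^2)}u(x,t)$.
\end{itemize}
\end{lem}

\begin{proof}
We compute
$$
(\partial_t-\Delta-B\cdot\nabla-V)U^p=-p(p-1)U^{p-2}|\nabla U|^2+pU^{p-1}(\tilde B-B)\cdot\nabla U+(p\tilde V-V)U^p\le\Gamma U^p .
$$
Since $U^p\le M^{p-1}u$ at time $s$, (i) follows from the comparison principle. For (ii), apply (i) with $p=2$, $s=t-1$ and $U(x,t')=u(x+(t'-s)z,t')$. Here $|\tilde B|\le C+|z|$ and $|\tilde V|\le C$.
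\end{proof}

For $0<s\le M$ put $h(s)=\ln(eM/s)\ge1$. The next lemma removes the drift by a concave change of unknown.

\begin{lem}\label{super}
There are a function $W$ with $C^{-1}u\le W\le u$ and a constant $C_0$ such that
\begin{equation}\label{W}
W_t\ge\Delta W+W\big(a(x,t)-g(W)\big)\quad\text{for }t\ge t_1+1,\qquad g(s):=C_0h(s)^{-5}.
\end{equation}
\end{lem}

\begin{proof}
Split the convolutions $G*u$ and $k*u$ at $|z|=S$. By Lemma \ref{Har}(ii) and \eqref{G},
$$
v+|\nabla v|\le Ce^{CS^2}e^{-h(u)/2}+Ce^{-\sigma_0S}.
$$
Taking $S$ to be a small multiple of $\sqrt{h(u)}$, we obtain $|B|+|V-a|\le g_0(u):=C_1h(u)^{-6}$.

Define $\Phi$ by $\Phi(0)=0$ and $\Phi'(s)=\exp(-\frac{C_1}5h(s)^{-5})$, so that $\Phi''(s)=-g_0(s)\Phi'(s)/s$. Let $W=\Phi(u)$. Then $e^{-C_1/5}u\le W\le u$, and
$$
W_t-\Delta W=\Phi'(u)\Big(B\cdot\nabla u+Vu+\frac{g_0(u)}u|\nabla u|^2\Big)\ge u\Phi'(u)\Big(a-\frac54g_0(u)\Big).
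$$
By concavity and $u\ge W$,
$$
W\ge u\Phi'(u)\ge W\big(1-\tfrac{C_1}5h(u)^{-5}\big).
$$
Finally $h(W)\le(1+C_1/5)h(u)$, and \eqref{W} follows.
\end{proof}

The function $g$ is increasing, $g(0+)=0$, and $s\mapsto sg(s)$ is Lipschitz. Hence the comparison principle applies to \eqref{W}.

\begin{lem}\label{grow}
There is $m>0$ such that, for $x\in\R^N$, $t\ge t_1+1$ and $s\ge0$,
$$
u(x,t+s)\ge\min\big\{m,\ C^{-1}u(x,t)^2e^{a_{\inf}s/2}\big\}.
$$
\end{lem}

\begin{proof}
Choose $m\le M$ with $g(m)\le a_{\inf}/4$. Let $\phi$ be the principal Dirichlet eigenfunction of a cube centered at $x$, with $\phi(x)=\max\phi=1$. We choose the size of the cube so that $-\Delta\phi=\frac{a_{\inf}}4\phi$. By Lemma \ref{Har}(ii), $W(\cdot,t)\ge C^{-1}u(x,t)^2$ on this cube. Put
$$
\beta=\min\{C^{-1}u(x,t)^2,\ me^{-a_{\inf}s/2}\}.
$$
Then $\beta e^{a_{\inf}(t'-t)/2}\phi$ is a subsolution of \eqref{W} for $t\le t'\le t+s$. Compare, and use $u\ge W$.
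\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The coefficients of \eqref{lin} are bounded for $t\ge t_0$, so $u\ge e^{-K(t-t_0)}\inf u_0$ for some $K$. Lemma \ref{grow} with $t=t_1+1$ gives the first assertion. Under (H0), Theorem \ref{T1} shows that $K$ and $t_1-t_0$ can be chosen to depend on $u_0$ only through $\|u_0\|_\infty$, and not on $t_0$. This gives the second assertion.
\end{proof}

\section{Asymptotic spreading}

The main lemma says that a suitable local average of $u$ is a subsolution of a scalar equation. Given $K>0$ and $R\ge1$, let
$$
\langle y\rangle=\sqrt{R^2+|y|^2},\qquad\rho(y)=Z_R^{-1}e^{-K(\langle y\rangle-R)},
$$
where $Z_R$ is chosen so that $\int\rho=1$. Since $|y|-R\le\langle y\rangle-R\le|y|$, we have
\begin{equation}\label{rho}
Z_R\le CR^N,\qquad Z_R\rho(y)\ge e^{-K|y|},\qquad|\nabla\ln\rho|\le K,\qquad|D^2\ln\rho(y)|\le K/\langle y\rangle ,
\end{equation}
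with $C$ independent of $R$.

\begin{lem}\label{key}
Suppose that $u\le M$ for $t\ge t_0$, and fix $K>0$. There is $\theta\in(0,1)$ such that, for every $\ep>0$ and all sufficiently large $R$, the function $w=\rho*u$ satisfies
\begin{equation}\label{w}
w_t\le\Delta w+a_{\sup}(t)w+\ep w^{1+\theta}\quad\text{for }t>t_0 .
\end{equation}
\end{lem}

\begin{proof}
By translation it suffices to work at $x=0$. There
$$
w_t\le\Delta w+a_{\sup}(t)w-b_{\inf}\int\rho u^2+\chi I,
$$
where
$$
I=\int u\nabla v\cdot\nabla\rho=-\mu\iint k(y-y')\,\mathbf e\cdot\nabla\rho(y)\,u(y)u(y')\,dydy',\qquad\mathbf e=\frac{y-y'}{|y-y'|}.
$$
Write $\ell=|y-y'|$ and let $\eta\in(0,1/2]$. Call the pair $(y,y')$ {\it near} if $\ell\le\eta\min\{\langle y\rangle,\langle y'\rangle\}$, and {\it far} otherwise. Split $I=I_{\rm near}+I_{\rm far}$ accordingly.

\smallskip
\noindent{\bf Step 1. Near pairs.} The set of near pairs is symmetric, so
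$$
I_{\rm near}=\frac\mu2\iint_{\rm near}k(y-y')\,\mathbf e\cdot\big(\nabla\rho(y')-\nabla\rho(y)\big)u(y)u(y')\,dydy' .
$$
Let $\phi(s)=\ln\rho(y'+s\mathbf e)$ for $0\le s\le\ell$, and let $q=(\phi(\ell)-\phi(0))/\ell$. On the segment from $y'$ to $y$ we have $\langle\cdot\rangle\ge\langle y\rangle/2$. Hence \eqref{rho} gives $|\phi'-q|\le\nu:=2K\eta$. Using $\cosh\le1+|\sinh|$, we find
\begin{align*}
\frac{\mathbf e\cdot(\nabla\rho(y')-\nabla\rho(y))}{\sqrt{\rho(y)\rho(y')}}
&=e^{-q\ell/2}\phi'(0)-e^{q\ell/2}\phi'(\ell)
\le2\nu\cosh\frac{q\ell}2-2q\sinh\frac{q\ell}2\\
&\le2\nu+2(\nu-|q|)\sinh\frac{|q|\ell}2\le2\nu e^{\nu\ell/2}.
\end{align*}
Since $2\sqrt{\rho(y)\rho(y')}\,u(y)u(y')\le(\rho u^2)(y)+(\rho u^2)(y')$, it follows that
$$
I_{\rm near}\le\mu\nu\int k(z)e^{\nu|z|/2}dz\int\rho u^2 .
$$
By \eqref{G} we can fix $\eta$, independently of $R$, so that $\chi I_{\rm near}\le b_{\inf}\int\rho u^2$.

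\smallskip
\noindent{\bf Step 2. Far pairs.} For these, $\langle y'\rangle\le\min\{\langle y\rangle,\langle y'\rangle\}+\ell\le2\ell/\eta$. Thus $\ell\ge\eta(R+|y'|)/4$. Put $\sigma=\sigma_0\eta/8$ and take $R\ge4/\eta$. Then $\ell\ge1$, and \eqref{G} gives $k(y-y')\le Ce^{-2\sigma(R+|y'|)}$. As $|\nabla\rho|\le K\rho$,
$$
I_{\rm far}\le Ce^{-2\sigma R}\,w\int e^{-2\sigma|y'|}u(y')dy' .
$$
Let $\theta=\min\{\sigma/K,1/2\}$. By \eqref{rho}, $u(y')\le M^{1-\theta}e^{\sigma|y'|}\big(Z_R\rho(y')u(y')\big)^\theta$. H\"older's inequality therefore gives
$$
\chi I_{\rm far}\le CR^{N\theta}e^{-2\sigma R}w^{1+\theta},
$$
with $C$ independent of $R$. The coefficient tends to $0$ as $R\to\infty$.
\end{proof}

We now construct barriers for \eqref{w} and \eqref{W}. They are explicit versions of the moving-boundary constructions of \cite{HNRR,RRR}, and the straight boundary in Lemma \ref{lower} is borrowed from the theory of branching Brownian motion \cite{Ro}. We write $X=X_1$, that is, $X(t)=2t-\frac{d+2}2\ln t$.

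\begin{lem}\label{upper}
Given $M>0$ and $\theta\in(0,1)$, there are $\ep,t_*>0$, $P\ge2$ and a function $\bar w$, defined for $t\ge t_*$ and $y:=r(x)-X(t)\ge0$, such that
$$
\bar w_t\ge\Delta\bar w+\bar w+\ep\bar w^{1+\theta},\qquad Me^{-2y}\le\bar w\le2M(P+y)e^{-y}.
$$
\end{lem}

\begin{proof}
Throughout, $t$ is large, so that $r\ge X(t)\ge t$. For $\bar w=Me^{-y}z(y,t)$ we have
$$
(\partial_t-\Delta-1)\bar w=Me^{-y}\mathcal Lz,\qquad\mathcal Lz=z_t-z_{yy}-\gamma(z-z_y),\qquad\gamma=\frac{d+2}{2t}-\frac{d-1}r .
$$
Put $s=y/\sqrt t$. Then $|\gamma|\le C/t$ and $\gamma-\frac3{2t}=(d-1)\frac{r-2t}{2tr}\le Cst^{-3/2}$. So for $z\ge0$,
\begin{equation}\label{err}
\mathcal Lz\ge\mathcal L_0z-C\big(t^{-3/2}sz+t^{-1}|z_y|\big),\qquad\mathcal L_0=\partial_t-\partial_y^2-\frac3{2t}.
\end{equation}
With $\sigma=\theta/2$ and constants $P,Q$ to be chosen, we take $z=z_0+z_1+z_2$, where
$$
z_0=(2-Qt^{-1/2})\,ye^{-s^2/4},\qquad z_1=P(2e^{-s}-e^{-4s}),\qquad z_2=-\frac P2e^{-\sigma y}.
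$$
Direct computation gives
$$
\mathcal L_0z_0=\frac Q{2t}se^{-s^2/4},\qquad\mathcal L_0z_1=\frac PtF(s),\qquad F(s)=(s-5)e^{-s}+\Big(\frac{35}2-2s\Big)e^{-4s}.
$$
For $t\ge Q^2$, the error term in \eqref{err} for $z_0$ is at most $C_1t^{-1}(1+s)e^{-s}$, where $C_1$ depends only on $d$. For $z_1$ it is at most $CPt^{-3/2}(1+s)e^{-s}$.

Outside a compact subset of $(0,\infty)$ we have $F(s)\ge\frac12(1+s)e^{-s}$. Take $P=2(C_1+1)$, and then $Q$ so large that
$$
PF(s)+\frac Q2se^{-s^2/4}\ge(C_1+1)(1+s)e^{-s}\quad\forall\,s\ge0 .
$$
For large $t$ we then have $\mathcal L(z_0+z_1)\ge0$, and hence
$$
\mathcal Lz\ge\mathcal Lz_2=\frac P2\big(\sigma^2+\gamma(1+\sigma)\big)e^{-\sigma y}\ge\frac{P\sigma^2}4e^{-\sigma y}.
$$
For large $t$ we also have $\sigma y\ge s$, so $e^{-y}\le\frac P2e^{-s}\le z\le2(P+y)$. It remains to choose $\ep$ so small that
$$
\ep M^\theta e^{-\theta y}\big(2(P+y)\big)^{1+\theta}\le\frac{P\sigma^2}4e^{-\sigma y}\quad\forall\,y\ge0 .\qedhere
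$$
\end{proof}

\begin{lem}\label{lower}
Let $g$ be as in Lemma \ref{super}. Suppose that $0<W\le M$, that $W_t\ge\Delta W+W(1-g(W))$ for $t\ge1$, and that $W(x,1)\ge\delta_1e^{-r(x)^2/5}$ for some $\delta_1>0$. Then there are $\delta_2,T_0>0$ such that $W(x,T)\ge\delta_2$ whenever $T\ge T_0$ and $r(x)=X(T)$.
\end{lem}

\begin{proof}
After a rotation we may assume that $\xi=e_1$ in class (b), and that the point under consideration is $X(T)e_1$ in class (a). Let $x'=(x_2,\dots,x_N)$ in class (a), and let $x'=0$ in class (b). Put $c=X(T)/T$, which lies in $[1,2]$ for large $T$, and $y=x_1-ct$. For $y\ge-1$ and $1\le t\le T$ define
$$
\underline W=\delta E(t)\,\zeta(y)\,e^{-cy/2}e^{-(y^2+|x'|^2)/4t},\qquad E(t)=t^{-\frac{d+2}2}e^{(1-c^2/4)t},\qquad\zeta(y)=y+\frac1{y+2}.
$$
We have $\zeta(-1)=0$. For $y>-1$ we have $0<\zeta\le y+2$, $y\zeta'-\zeta\le0$ and $\zeta''=2(y+2)^{-3}$. The function $t^{-d/2}e^{-(y^2+|x'|^2)/4t}$ solves the heat equation in $(y,x',t)$, and therefore
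$$
\frac{(\partial_t-\Delta-1)\underline W}{\underline W}=\frac1\zeta\Big(-\zeta''+\frac{y\zeta'-\zeta}t\Big)\le-\frac2{(y+2)^4}.
$$

Next, $1-c^2/4=(2-c)-(2-c)^2/4$ and $2-c=\frac{(d+2)\ln T}{2T}$. The convex function $t\frac{\ln T}T-\ln t$ is at most $1$ on $[1,T]$. Hence
$$
E(t)\le C\ \text{ on }[1,T],\qquad E(T)=e^{-(2-c)^2T/4}\ge C^{-1},
$$
with $C$ independent of $T$. It follows that $\underline W\le C\delta e^{-(y+2)/4}$. For small $\delta$, independent of $T$, this gives $g(\underline W)\le2(y+2)^{-4}$, so $\underline W$ is a subsolution.

Finally, $\underline W(x,1)\le C\delta e^{-r(x)^2/5}\le W(x,1)$ for small $\delta$. By comparison, $W\ge\underline W=\delta E(T)/2$ at $t=T$, $y=0$, $x'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) By rescaling $x$ and $t$ we may assume that $a_{\sup}=1$. Enlarge $M$ so that $u\le M$ for $t\ge t_0$. Take $K=3$, then $\theta$ from Lemma \ref{key}, then $\ep$ from Lemma \ref{upper}, and finally $R$ so that \eqref{w} holds.

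Since $u_0\le Ce^{-2r}$ and $\int\rho e^{2|z|}dz<\infty$, we have $w(x,t_0)\le Ce^{-2r(x)}$. After increasing $t_*$, this gives $w(\cdot,t_0)\le\bar w(\cdot,t_*)$ where $r\ge X(t_*)$. On the boundary $y=0$ we have $w\le M\le\bar w$. By comparison,
$$
w(x,t_0+t)\le2M(P+y)e^{-y}\quad\text{whenever }y=r(x)-X(t_*+t)\ge0 .
$$
For $t\ge1$ we have $X(t_*+t)\le X(t)+2t_*$. Also, Lemma \ref{Har}(ii) gives $u(x,t)^2\le Cu(x+z,t)$ for $|z|\le1$, so that
\begin{equation}\label{uw}
u^2\le Cw\quad\text{for }t\ge t_0+1 .
\end{equation}
This proves (1).

\smallskip
(2) Rescale so that $a_{\inf}=1$. Let $u\le M$ for $t\ge t_1$, and shift time so that $t_1+1=-1$. Apply Lemma \ref{Har}(i) from time $t_0$, with a global bound for $u$ and with $U=e^{(t-t_0)\Delta}u_0$. It shows that
\begin{equation}\label{pos}
\inf_{r(x)\le S}u(x,-1)>0\quad\forall\,S>0 .
\end{equation}
By \eqref{W}, $W_t\ge\Delta W-C_0W$. Therefore
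$$
W(x,1)\ge e^{-2C_0}\big(e^{2\Delta}W(\cdot,-1)\big)(x)\ge\delta_1e^{-r(x)^2/5}
$$
for some $\delta_1>0$. Lemmas \ref{lower} and \ref{grow} now provide $s_0$ such that $u(x,t)\ge m$ whenever $r(x)=X(T)$, $T\ge T_0$ and $t\ge T+s_0$. By \eqref{pos} and Lemma \ref{grow}, $u\ge m$ on $\{r\le X(T_0)\}$ for large $t$. So for large $t$ we have $u\ge m$ on $\{r\le X(t-s_0)\}$. Since time shifts change $X$ by a bounded amount, (2) follows.

\smallskip
(3) Normalize as in (1), put $\kappa=\sqrt{\bar a}\le1$, and let $\ep>0$ be arbitrary. By \eqref{w} and comparison,
$$
w(x,t_0+t)\le C_\ep\exp\Big(-\kappa x\cdot\xi+(\kappa^2+\ep M^\theta)t+\int_{t_0}^{t_0+t}a_{\sup}(s)ds\Big).
$$
In class (a) this holds for all $\xi\in S^{N-1}$, with the same constant. Given $c>2\kappa$, choose $\ep M^\theta<\kappa(c-2\kappa)$ and use \eqref{uw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $u\le M$ for $t\ge t_1$, and put $t_2=t_1+1$. Let $\ep_1=\ep a_{\inf}/8$ and $p=1+\ep_1/(2a_{\sup})$. The function $U$ is bounded. Lemma \ref{Har}(i), applied from time $t_0$, gives $W(\cdot,t_2)\ge\delta_1U(\cdot,t_2)^p$ for all small $\delta_1>0$. Choose $\delta_1$ so that also $g(\delta_1\sup U^p)\le\ep_1/2$.

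The function $\underline W=\delta_1e^{-\ep_1(t-t_2)}U^p$ then satisfies
$$
\underline W_t-\Delta\underline W\le(pa-\ep_1)\underline W\le\big(a-g(\underline W)\big)\underline W .
$$
Hence $u\ge W\ge\underline W$ for $t\ge t_2$. Suppose that $U(x,t_0+t)\ge\delta$ with $t_0+t\ge t_2$. For $s\ge(1+\ep)t$, Lemma \ref{grow} gives
$$
u(x,t_0+s)\ge\min\big\{m,\ C^{-1}\delta_1^2\delta^{2p}e^{\ep a_{\inf}t/4}\big\}.
$$
The right-hand side equals $m$ when $t$ is large.
\end{proof}

\section{Spreading in periodic environments}

We begin with the case of weak chemotaxis.

\begin{proof}[Proof of Theorem \ref{T5}(1)]
Let $\chi\mu\le b_{\inf}/2$. By \eqref{lin}, $u\le M:=1+2a_{\sup}/b_{\inf}$ after some time $t_1$, and
\begin{equation}\label{drift}
u_t\le\Delta u-\chi\nabla v\cdot\nabla u+au .
\end{equation}
The lower bound on the speed follows from Theorem \ref{T4}.

For the upper bound, write $c^*=c^*(\xi)$. Let $\kappa$ be the largest minimizer of $\Lambda(\kappa)/\kappa$, and let $\sigma=\min\{\kappa,\sigma_0\}$. Then $\gamma:=\Lambda(\kappa+\sigma)-c^*(\kappa+\sigma)>0$. Normalize the eigenfunctions so that $\psi_\kappa\ge M+\psi_{\kappa+\sigma}$. For $y=x\cdot\xi-c^*t-y_0\ge0$ put
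$$
\bar u=e^{-\kappa y}\big(\psi_\kappa-e^{-\sigma y}\psi_{\kappa+\sigma}\big).
$$
Then
$$
\bar u\ge Me^{-\kappa y},\qquad\bar u+|\nabla\bar u|\le Ce^{-\kappa y},\qquad(\partial_t-\Delta-a)\bar u=\gamma\psi_{\kappa+\sigma}e^{-(\kappa+\sigma)y}.
$$
Since $\nabla v$ is bounded, \eqref{drift} shows that $e^{\kappa x\cdot\xi}u(x,t_1)$ is bounded. So we can choose $y_0$ such that $u\le\bar u$ on $\{y\ge0\}$ at time $t_1$.

Suppose this inequality holds at some time $s\ge t_1$. The function $e^{C(t-s)}\bar u$ is a supersolution of \eqref{drift}, so $u\le2\bar u$ on $\{y\ge0\}$ during a time interval $[s,s+\tau]$ of fixed length. During this interval $u\le Ce^{-\sigma y}$ on all of $\R^N$, and \eqref{G} gives $|\nabla v|\le Ce^{-\sigma y}$. Thus
$$
\chi|\nabla v||\nabla\bar u|\le C\chi e^{-(\kappa+\sigma)y},
$$
with $C$ independent of $\chi$, $s$ and $u_0$. If $\chi$ is small, $\bar u$ itself is therefore a supersolution on $[s,s+\tau]$, and $u\le\bar u$ there. By induction, $u\le\bar u$ on $\{y\ge0\}$ for all $t\ge t_1$.
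\end{proof}

For the example, let $N=1$ and $L\ge16$. We replace
$$
(x,t,u,v,a,b)\quad\text{by}\quad\Big(L\sqrt\lambda\,x,\ L^2\lambda t,\ \frac{\chi\mu u}{L^2\lambda},\ \chi v,\ \frac a{L^2\lambda},\ \frac b{\chi\mu}\Big).
$$
This preserves (H1)--(H3) and reduces the problem to $\chi=\mu=1$, $\lambda=L^{-2}$, with $L$ at our disposal. We then have
\begin{equation}\label{scaled}
\begin{gathered}
u_t=u_{xx}-v_xu_x+u\big(a-L^{-2}v-(b-1)u\big),\\
v_x(x,t)=\frac12\int_\R{\rm sgn}(y-x)e^{-|y-x|/L}u(y,t)dy .
\end{gathered}
\end{equation}
In particular $|v_x|\le\frac L2\|u\|_\infty$ and $0\le L^{-2}v\le\|u\|_\infty$.

For $0<\omega\le1/4$ put $R_\omega=\pi/(2\omega)$, and define the local amplitude
$$
A_\omega(x,t)=\sup\big\{\alpha\ge0:\ Lu(x+y,t)\ge\alpha\cos^2(\omega y)\ \text{ for }|y|\le R_\omega\big\}.
$$

\begin{lem}\label{bump}
Let $Z(t)$ be affine with slope $q$, $|q|\le3$, and suppose that $u\le1/L$ for $s_1\le t\le s_2$. Suppose that in the tube $|x-Z(t)|\le R_\omega$, $s_1\le t\le s_2$, we have $0\le b-1\le\bar bL$ and
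\begin{equation}\label{rate}
a-\frac{q^2}4+\frac{qv_x}2-\frac{v_x^2}2-\frac1L-3\omega^2\ge\kappa(t),
\end{equation}
where $\kappa$ is piecewise constant. Then
$$
A_\omega(Z(s_2),s_2)\ge e^{-3R_\omega}\min\Big\{A_\omega(Z(s_1),s_1)\,e^{\int_{s_1}^{s_2}\kappa},\ \ \frac{\omega^2}{\bar b}\min_{s_1\le s\le s_2}e^{\int_s^{s_2}\kappa}\Big\}.
$$
\end{lem}

\begin{proof}
Let $y=x-Z(t)$, $\psi(y)=\cos^2(\omega y)$ and $\underline u=L^{-1}\alpha(t)e^{-qy/2}\psi(y)$. Here $\alpha'=\kappa\alpha$, and $\alpha(s_2)$ equals $e^{-3R_\omega/2}$ times the minimum in the statement. Then $\underline u\le u$ at time $s_1$, and $(b-1)\underline u\le\omega^2$ in the tube. We have $\psi''-v_x\psi'\ge-(2\omega^2+v_x^2/2)\psi$, and so
$$
\underline u_{xx}-v_x\underline u_x-\underline u_t\ge\Big(-\frac{q^2}4+\frac{qv_x}2-\frac{v_x^2}2-2\omega^2-\kappa\Big)\underline u .
$$
By \eqref{rate}, $\underline u$ is a subsolution of the first equation in \eqref{scaled}, with $v$ regarded as given. It vanishes on the sides of the tube. Hence $u\ge\underline u$ at time $s_2$, which is the assertion.
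\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(2)]
We divide the proof into five steps.

\smallskip
\noindent{\bf Step 1. The environment.} Let
$$
c_0=e^{-6\pi}/96,\qquad\beta=c_0e^{-8}/4,\qquad\gamma=\beta/8 .
$$
Fix an integer $n\ge40/\beta$. Then fix $\eta,\omega>0$ with $\ep:=2\eta+3\omega^2\le\beta/(8n)$, and write $R=R_\omega$, $A=A_\omega$. Finally, $L\ge\max\{R,1/\eta\}$ will be taken large. All constants below are independent of $L$, except in the last paragraph of Step 4. Put
$$
T=(n+1)L,\qquad D=2T+\gamma L,\qquad Y(t)=D+2(T-t).
$$
Choose smooth functions $a,b$, with period $D$ in $x$ and period $T$ in $t$, as follows.
\begin{itemize}
\item $1\le a\le5$. Outside the periodic translates of the strip $\{|x-Y(t)|\le R+1,\ nL\le t\le T\}$, $a=1$. On $\{|x-Y(t)|\le R,\ nL+1\le t\le T-1\}$, $a=5$.
\item $1+6L\le b\le1+10L/\eta$. Outside the periodic translates of the box $[D-5L,D-3L]\times[nL,T]$, $b=1+10L/\eta$. At points of the box at distance at least $1$ from its boundary, $b=1+6L$.
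\end{itemize}
Conditions (H) and (H1)--(H3) hold, since $6L>\frac52\big(1+\sqrt{1+L^2/4}\big)$.

\smallskip
\noindent{\bf Step 2. Upper bounds for $u$.} Positive solutions of $\dot s=s(5-Bs)$, where $B>0$, are at most $6/B$ after one unit of time. Hence $u\le1/L$ and $|v_x|\le1/2$ for $t\ge t_0+1$. Shifting time by a multiple of $T$, we assume that $t_0+1\le0$. In the same way,
$$
u\le\eta/L\quad\text{and}\quad|v_x|\le\eta/2\quad\text{for }1\le t\le nL .
$$
Let $x_-=D-3L$ and $x_+=2D-5L$. Then
\begin{equation}\label{gap}
u\le\bar u:=L^{-1}\big(\eta+e^{-(x-x_-)}+e^{-(x_+-x)}\big)\quad\text{on }[x_-,x_+]\times[nL,T].
\end{equation}
Indeed, the inequality holds on the parabolic boundary, and $\bar u_{xx}-v_x\bar u_x+5\bar u\le7\bar u\le(b-1)\bar u^2$ in this region.

In Lemma \ref{bump} we may always take $\bar b=10/\eta$. The following values of $\kappa$ are admissible:
\begin{itemize}
\item $\kappa=-3$, in all cases;
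\item $\kappa=1/2$, if $q=0$ (also with $\omega$ replaced by $1/4$);
\item $\kappa=1-q^2/4-\ep$, for $1\le t\le nL$.
\end{itemize}
Put $\kappa_0=\omega^2\eta/10$ and $\delta_0=e^{-3R-3}\kappa_0$. In Steps 3 and 4 we prove that
\begin{equation}\label{relay}
A(0,0)\ge\delta_0\quad\Longrightarrow\quad A(D,T)\ge\delta_0 .
\end{equation}

\smallskip
\noindent{\bf Step 3. The drift in the strip.} Assume that $A(0,0)\ge\delta_0$, and let $x\in[D-5L,D-3L]$. The segment from $(0,0)$ to $(x,nL)$ has slope $q\in[0,2-\frac3{4n}]$, so $1-q^2/4\ge\frac3{8n}\ge\ep$. Lemma \ref{bump}, with $\kappa=-3$ on $[0,1]$ and $\kappa=0$ afterwards, gives
$$
Lu(x,nL)\ge e^{-3R-3}\delta_0 .
$$
Now apply the lemma with $q=0$, $\kappa=1/2$ and $\omega$ replaced by $1/4$. We do this first on $[nL,nL+1]$ with $\bar b=10/\eta$, and then from time $nL+1$ with $\bar b=6$. We obtain $\tau\ge1$, independent of $L$, such that
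$$
Lu\ge c_0\quad\text{on }[D-\tfrac92L,D-\tfrac72L]\times[nL+\tau,T-1].
$$

Let $nL+\tau\le t\le T-1$ and $|x-Y(t)|\le R$. Then $D-L\le x\le D+3L$ and $x_+-x\ge nL$. The last estimate and \eqref{gap} give
$$
\int_{-\infty}^xe^{-|y-x|/L}u\,dy\ge c_0e^{-8}=4\beta,\qquad\int_x^\infty e^{-|y-x|/L}u\,dy\le\eta+\frac2L+e^{-n}\le2\beta .
$$
Thus $-1/2\le v_x\le-\beta$ at such points. Along $Z=Y$ we have $q=-2$, so for these times the left-hand side of \eqref{rate} is at least
$$
4+|v_x|-v_x^2/2-\ep\ge4+\beta/2 .
$$

\smallskip
\noindent{\bf Step 4. Propagation over one period.} The segment from $(0,0)$ to $(Y(nL),nL)$ has slope $q=2+(4+\gamma)/n$. For this slope,
$$
n\Big(\frac{q^2}4-1+\ep\Big)\le4+\gamma+\frac5n+n\ep\le4+\frac{3\beta}8 .
$$
Lemma \ref{bump} therefore gives $A(Y(nL),nL)\ge C^{-1}e^{-(4+3\beta/8)L}$. Apply the lemma once more, along $Y$ on $[nL,T]$, with $\kappa=4+\beta/2$ on $[nL+\tau,T-1]$ and $\kappa=-3$ otherwise. For large $L$ we get
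$$
A(D,T)\ge e^{-3R}\min\big\{C^{-1}e^{\beta L/8},\ \kappa_0e^{-3}\big\}=\delta_0 .
$$
This proves \eqref{relay}.

For any solution, Lemma \ref{bump} with $q=0$ shows that $A(0,iT)\ge\delta_0$ for some integer $i\ge1$. By \eqref{relay} and periodicity, $A(jD,(i+j)T)\ge\delta_0$ for all $j\ge0$. Lemmas \ref{Har}(ii) and \ref{grow} then give $u\ge m$ on $[jD,(j+1)D]$ for $t\ge(i+j)T+s_0$, with $s_0$ independent of $j$. Consequently
\begin{equation}\label{fast}
\liminf_{t\to\infty}\inf_{0\le x\le ct}u(x,t_0+t)>0\quad\forall\,0<c<\frac DT=2+\frac\gamma{n+1}.
\end{equation}

\smallskip
\noindent{\bf Step 5. The speed without chemotaxis.} Choose $f\in C^2(\R)$ with $f(0)=0$ such that $f'$ is $D$-periodic, $|f'|\le1$, $|f''|\le L^{-1/2}$, and
$$
f'(y)=-1\ \text{ for }|y|\le R+1,\qquad f'(y)=1\ \text{ for }R+1+3\sqrt L\le|y|\le D/2 .
$$
The mean value $p$ of $f'$ satisfies $1-CL^{-1/2}\le p\le1$, and $|f(y)-py|\le C\sqrt L$ for all $y$.

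For $nL\le t\le T$, with $f'$ evaluated at $x-Y(t)$, we have $f'^2+2f'+a\le4$. Indeed, $f'=-1$ wherever $a>1$, and $|f'|\le1$ elsewhere. Hence
$$
\exp\big((4+L^{-1/2})t-f(x-Y(t))\big)
$$
is a supersolution of $U_t=U_{xx}+aU$ on $[nL,T]$. On $[0,nL]$ we have $a=1$, and $e^{2t-px}$ is a supersolution.

Let $U$ solve \eqref{KPP} with $U(x,0)\le K_1e^{-px}$. Using the two supersolutions in turn, and $Y(nL)-Y(T)=2L$, we obtain
$$
U(x,T)\le K_1e^{2nL+4L-2pL+C\sqrt L}e^{-px}\le K_1e^{2T+C\sqrt L}e^{-px}.
$$
Iteration gives
$$
c^*(1)\le\frac{2T+C\sqrt L}{pT}\le2+CL^{-1/2}.
$$
For large $L$ this is smaller than $2+\gamma/(n+1)$. In view of \eqref{fast}, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHN} H. Berestycki, F. Hamel and G. Nadin, Asymptotic spreading in heterogeneous diffusive excitable media, {\it J. Funct. Anal.} {\bf 255} (2008), 2146--2189.

\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, {\it Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} {\bf 37} (2020), 51--77.

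\bibitem{Br} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, {\it Mem. Amer. Math. Soc.} {\bf 44} (1983), no. 285.

\bibitem{Ga} J. G\"artner, Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities, {\it Math. Nachr.} {\bf 105} (1982), 317--351.

\bibitem{GHT} Q. Griette, C. Henderson and O. Turanova, Speed-up of traveling waves by negative chemotaxis, arXiv:2210.10067.

\bibitem{HH} F. Hamel and C. Henderson, Propagation in a Fisher-KPP equation with non-local advection, {\it J. Funct. Anal.} {\bf 278} (2020), 108426; arXiv:1709.00923.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, {\it Netw. Heterog. Media} {\bf 8} (2013), 275--289.

\bibitem{HSZ} Z. Hassan, W. Shen and Y. P. Zhang, Global existence of classical solutions of chemotaxis systems with logistic source and consumption or linear signal production on $\R^n$, arXiv:2310.16001.

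\bibitem{HR} C. Henderson and M. Rezek, Traveling waves for the Keller-Segel-FKPP equation with strong chemotaxis, arXiv:2304.10024.

\bibitem{Na} G. Nadin, The principal eigenvalue of a space-time periodic parabolic operator, {\it Ann. Mat. Pura Appl.} {\bf 188} (2009), 269--295.

\bibitem{Ro} M. I. Roberts, A simple path to asymptotics for the frontier of a branching Brownian motion, {\it Ann. Probab.} {\bf 41} (2013), 3518--3541.

\bibitem{RRR} J.-M. Roquejoffre, L. Rossi and V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional Fisher-KPP equations, {\it Discrete Contin. Dyn. Syst.} {\bf 39} (2019), 7265--7290.

\bibitem{SaSh} R. B. Salako and W. Shen, Parabolic-elliptic chemotaxis model with space-time dependent logistic sources on $\R^N$. I. Persistence and asymptotic spreading, {\it Math. Models Methods Appl. Sci.} {\bf 28} (2018), 2237--2273; arXiv:1709.05785.

\bibitem{SSX} R. B. Salako, W. Shen and S. Xue, Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller-Segel systems with logistic source?, {\it J. Math. Biol.} {\bf 79} (2019), 1455--1490; arXiv:1901.00045.

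\bibitem{SS} T. Senba and T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, {\it Adv. Differential Equations} {\bf 6} (2001), 21--50.

\bibitem{Sh} W. Shen, Existence, uniqueness, stability, and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source, arXiv:2605.04401.

\bibitem{TW} J. I. Tello and M. Winkler, A chemotaxis system with logistic source, {\it Comm. Partial Differential Equations} {\bf 32} (2007), 849--877.

\bibitem{Vo} H.-H. Vo, Time-periodic chemotaxis in shifting environments: propagation and planar forced waves in $\R^N$, arXiv:2610.36627.

\bibitem{We} H. F. Weinberger, On spreading speeds and traveling waves for growth and migration models in a periodic habitat, {\it J. Math. Biol.} {\bf 45} (2002), 511--548.

\end{thebibliography}

\end{document}
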